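\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title{Conjugacy classes of subgroups and control of fusion in saturated fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\E \subseteq \F$ be saturated fusion systems on a finite $p$-group $S$. We prove that $\E$ has index prime to $p$ in $\F$ if and only if every fully $\E$-normalized subgroup is fully $\F$-normalized. We deduce that control of fusion is almost always detected by a single integer, the number of conjugacy classes of subgroups. If this number is the same for $\E$ and $\F$ and if $p=2$, then $\E=\F$, unless $|S:\Phi(S)|=8$ and the outer automizers of $S$ are $C_7$ and $C_7 \rtimes C_3$. If $p$ is odd and $S$ needs $d \ge 5$ generators, then, apart from finitely many pairs $(p,d)$, the system $\F$ is generated by $\E$ and one automorphism acting as a scalar on $S/\Phi(S)$.
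\end{abstract}

\noindent{\small Keywords: fusion systems, control of fusion, index prime to $p$, linear groups.\\
Mathematics Subject Classification (2020): 20D20, 20C20.}

\section{Introduction}

Let $p$ be a prime, $S$ be a Sylow $p$-subgroup of a finite group $G$ and $S \le H \le G$. One says that $H$ \textit{controls $p$-fusion} in $G$ if each homomorphism between subgroups of $S$ that is induced by conjugation in $G$ is also induced by conjugation in $H$. Criteria for control of fusion are among the basic tools of local group theory, beginning with the theorems of Burnside and Frobenius.

In the language of fusion systems, the condition reads $\F_S(H)=\F_S(G)$. The general problem is thus to decide whether two saturated fusion systems $\E \subseteq \F$ on the same $p$-group $S$ are equal. We follow the terminology of \cite{AKO}. In particular, $Q \le S$ is \textit{fully $\F$-normalized} if no $\F$-conjugate of $Q$ has a larger normalizer in $S$, and $\E$ has \textit{index prime to $p$} in $\F$ if $O^{p'}(\Aut_\F(P)) \le \Aut_\E(P)$ for all $P \le S$. The saturated subsystems of index prime to $p$ are completely understood: they correspond to the subgroups of a certain quotient of the $p'$-group $\Out_\F(S)$, and the smallest of them is $O^{p'}(\F)$ (see \cite[Part I, Section 7]{AKO}).

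Our starting point is the work of Aseeri and Kaspczyk \cite{AK}. For odd $p$, they showed that $\F$ is supersolvable if all subgroups of some fixed order, other than $1$ and $|S|$, are abelian and weakly $\F$-closed, and they obtained a similar result for $p=2$. Weak closure only records \textit{which} subgroups are conjugate, and says nothing about the maps between them. Supersolvability, on the other hand, forces every morphism of $\F$ to extend to $S$. So in their situation, the conjugacy relation on subgroups nearly determines the morphisms. We show that this is a property of all saturated fusion systems.

The known general criteria for control of fusion require much more information. Mislin \cite{Mislin} proved that $H$ controls $p$-fusion in $G$ if restriction is an isomorphism in mod $p$ cohomology. For odd $p$, Benson, Grodal and Henke weakened the hypothesis to an $F$-isomorphism by means of the following theorem.

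\begin{theorem}\label{BGH}
(\cite[Theorem B]{BGH}) Let $\E \subseteq \F$ be saturated fusion systems on a finite $p$-group $S$. If $\Hom_\E(A,S)=\Hom_\F(A,S)$ for each abelian $A \le S$ of exponent dividing $p$ (dividing $4$ if $p=2$), then $\E=\F$.
\end{theorem}

A refinement involving the hyperfocal subgroup was given by Henke and Liao \cite{HL}. In these results, the two systems are assumed to share certain morphisms. We assume only that they have the same isomorphism classes of objects.

\begin{question}\label{main_question}
Let $\E \subseteq \F$ be saturated fusion systems on $S$ with the same conjugacy classes of subgroups. How far can $\E$ be from $\F$?
\end{question}

Each $\F$-class is a union of $\E$-classes, so the hypothesis just says that the \textit{numbers} of classes agree. This number is the rank of the Burnside ring of the fusion system (see \cite{Reeh}). For comparison, Ragnarsson and Stancu \cite{RS} recover $\F$ from an idempotent in the much larger double Burnside ring of $S$.

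Our first result needs an even weaker hypothesis, and it characterizes the subsystems of index prime to $p$ by orders of normalizers.

\begin{theoremA}\label{A}
Let $p$ be a prime and $\E \subseteq \F$ be saturated fusion systems on a finite $p$-group $S$. Then $\E$ has index prime to $p$ in $\F$ if and only if every fully $\E$-normalized subgroup of $S$ is fully $\F$-normalized.
\end{theoremA}

The ``only if'' part is easy and well known. By the converse, the subsystem $\E$ in Question \ref{main_question} always contains $O^{p'}(\F)$. So $\E=\F$ if $\Aut_\E(S)=\Aut_\F(S)$, and also if $\F$ is simple or reduced. The next result settles Question \ref{main_question} for $p=2$.

\begin{theoremA}\label{B}
Let $\E \subseteq \F$ be saturated fusion systems on a finite $2$-group $S$ with the same number of conjugacy classes of subgroups. Then either $\E=\F$, or $\E$ has odd index in $\F$ and
\[
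|S:\Phi(S)|=8, \qquad \Out_\E(S) \cong C_7, \qquad \Out_\F(S) \cong C_7 \rtimes C_3 .
\]
\end{theoremA}

The exception occurs for the $2$-fusion systems of $SL_2(8)$ and $\Aut(SL_2(8))$. For odd $p$, scalar automorphisms of an elementary abelian group fix every subgroup, so they cannot be detected. In general nothing else is lost. We write $d(S)$ for the minimal number of generators of $S$.

\begin{theoremA}\label{C}
There is an absolute constant $c$ with the following property. Let $p$ be an odd prime and $\E \subseteq \F$ be saturated fusion systems on a finite $p$-group $S$ with the same number of conjugacy classes of subgroups. Suppose that $d(S) \ge 100$, or that $d(S) \ge 5$ and $p>c$. Then $\F=\langle \E,\alpha\rangle$ for some $\alpha \in \Aut_\F(S)$ which has order dividing $p-1$ and acts as a scalar on $S/\Phi(S)$.
\end{theoremA}

We have not tried to optimize the number $100$ or to compute $c$. The number $5$ is best possible.

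\begin{example}
Let $p$ be odd, $d \in \{2,3,4\}$ and $S=\FF_{p^d}$. Let $H=\FF_{p^d}^\times$ and $K=H\langle\sigma\rangle$, where $\sigma$ is a field automorphism of prime order. Then $\E=\F_S(S \rtimes H)$ contains all scalars and is properly contained in $\F=\F_S(S \rtimes K)$. The two systems have the same conjugacy classes of subgroups. As $H$ is transitive on lines and on hyperplanes, it suffices to check this for $d=4$ and a plane $W=\langle 1,\theta\rangle$. The elements $\theta\theta^\sigma$, $\theta+\theta^\sigma$, $1$ of $\FF_{p^2}$ satisfy a nontrivial relation $a\theta\theta^\sigma+b(\theta+\theta^\sigma)+e=0$ over $\FF_p$, and then $(a\theta+b)W^\sigma=W$.
\end{example}

For finite groups, we obtain the following criteria.

\begin{corollary}\label{groups}
Let $S$ be a Sylow $p$-subgroup of a finite group $G$ and $S \le H \le G$.
\begin{enumerate}
\item[\textnormal{(1)}] Suppose that $N_G(S) \le H$. Then $H$ controls $p$-fusion in $G$ if and only if $|N_G(Q):N_H(Q)|$ is prime to $p$ for all $Q \le S$.
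\item[\textnormal{(2)}] Suppose that $p=2$, and that $d(S) \ne 3$ or $|N_G(S):SC_G(S)| \ne 21$. Then $H$ controls $2$-fusion in $G$ if and only if $H$ and $G$ have the same number of conjugacy classes of $2$-subgroups.
\end{enumerate}
\end{corollary}

\begin{example}
The hypotheses cannot be varied in the following ways.

(a) \textit{Classes of elements do not suffice.} Both $AGL_1(8) \wr C_2$ and $A\Gamma L_1(8) \wr C_2$ have five classes of $2$-elements, but the $2$-fusion system of the former does not have odd index in that of the latter.

(b) \textit{``Normalized'' cannot be replaced by ``centralized'' in Theorem \ref{A}.} Let $p \ge 5$ and $G=V \rtimes \mathrm{Alt}(p)$, where $V \le \FF_p^p$ consists of the vectors with coordinate sum $0$. A vector of $V$ fixed by a $p$-cycle is central in $G$, and it follows that all subgroups of a Sylow $p$-subgroup $S$ are fully $\F_S(G)$-centralized. But $\F_S(S)$ does not have index prime to $p$ in $\F_S(G)$.

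(c) \textit{The inclusion is needed.} Let $V=\FF_{27}$, let $t$ be the Frobenius map, $X=C_{13} \rtimes \langle t\rangle \le \Gamma L_1(27)$ and $g=1+(t-1)^2$. The groups $V \rtimes X$ and $V \rtimes X^g$ induce fusion systems on $V\rtimes\langle t\rangle$ with the same classes of subgroups and with different subsystems $O^{3'}(\F)$.
\end{example}

The proof of Theorem \ref{A} starts with a downward induction modelled on the proof of Theorem \ref{BGH}. There one finishes with the pointwise stabilizer of an abelian subgroup. We only have setwise stabilizers at our disposal, and the main work is a result on stabilizers of subspaces in linear groups (Proposition \ref{linear}). Theorems \ref{B} and \ref{C} also need regular orbits of coprime linear groups on subspaces (Lemmas \ref{odd_p} and \ref{two}). These are linear analogues of results of Cameron, Neumann and Saxl \cite{CNS} and of Gluck \cite{Gluck} on subsets. The classification of finite simple groups enters only in the case $d(S) \ge 100$ of Theorem \ref{C}, through Lemma \ref{PP}.

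In view of Theorem \ref{BGH}, it would be interesting to answer the following question.

\begin{question}
Let $p$ be odd and $\E \subseteq \F$ be saturated fusion systems on $S$ with the same conjugacy classes of elementary abelian subgroups. Does $\E$ have index prime to $p$ in $\F$?
\end{question}

\section{Preliminaries}

All groups are finite and all vector spaces have finite dimension. If $X \le GL(V)$ and $W$ is a subspace of $V$, then $X_W$ is the setwise stabilizer and $C_X(W)$ the pointwise stabilizer of $W$ in $X$.

\begin{lemma}\label{frattini}
(\cite[Lemma 3.4]{BCGLO}) Let $\F$ be a saturated fusion system on a $p$-group $S$ and $\E$ be a subsystem of index prime to $p$. Then each morphism in $\Hom_\F(Q,S)$ has the form $\alpha \circ \psi$ with $\psi \in \Hom_\E(Q,S)$ and $\alpha \in \Aut_\F(S)$.
\end{lemma}

\begin{lemma}\label{faithful}
Let $V$ be an $\FF_p$-space, $t \in GL(V)$ be a $p$-element and $K \le GL(V)$ be a $p'$-group normalized by $t$. If $K$ centralizes $C_V(t)$, then $K=1$.
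\end{lemma}

\begin{proof}
The subspace $[V,K]$ is $t$-invariant and meets $C_V(K) \supseteq C_V(t)$ trivially. So it is zero.
\end{proof}

\begin{notation}\label{Ln}
Let $p$ be odd and $\lambda$ be a generator of $\FF_p^\times$. In $SL_2(p)$, put
\[
t_0=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
h=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\qquad
w=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
The irreducible $\FF_pSL_2(p)$-modules are the symmetric powers $L(n)$, $0 \le n \le p-1$, of the natural module. We identify $L(n)$ with the polynomials in $x$ of degree at most $n$, so that
\[
t_0(x^i)=(x+1)^i,\qquad h(x^i)=\lambda^{n-2i}x^i,\qquad w(x^i)=(-1)^ix^{n-i}.
\]
\end{notation}

\begin{lemma}\label{SL2}
Let $p$ be odd and $A$ be a reducible $\FF_pSL_2(p)$-module on which $t_0$ has a single Jordan block. Then $\dim A \ge p-1$.
\end{lemma}

\begin{proof}
The $t_0$-invariant subspaces are the spaces $A_i=\ker(t_0-1)^i$. So there are $a,b$ with $A_{a+1} \cong L(a)$ and $A_{a+b+2}/A_{a+1} \cong L(b)$. Since $ht_0h^{-1}=t_0^{\lambda^2}$, the element $h$ acts on $A_{i+1}/A_i$ as $\lambda^{a-2i}$. For $i=a+1$, this gives $\lambda^{b}=\lambda^{-a-2}$. Hence $p-1$ divides $a+b+2$.
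\end{proof}

\begin{lemma}\label{feit}
(\cite[Theorem 1]{Feit}) Let $Y$ be a group with a Sylow $p$-subgroup of order $p$. If $Y$ has a faithful indecomposable module of dimension less than $2(p-1)/3$ in characteristic $p$, then each composition factor of $Y$ is a $p$-group, a $p'$-group or $PSL_2(p)$.
\end{lemma}

The remaining lemmas are needed only for Theorems \ref{B} and \ref{C}.

\begin{lemma}\label{PP}
(\cite[Theorem 1]{PP}) A $p'$-subgroup of $GL_m(p)$ has order at most $p^{2m}$.
\end{lemma}

For solvable groups, this does not depend on the classification (see \cite{Dolfi}).

\begin{lemma}\label{count}
Let $V=\FF_p^m$ and $g \in GL(V)$ be a $p'$-element. Let $\pi(g)$ be the proportion of $g$-invariant subspaces among the subspaces of dimension $\lfloor m/2\rfloor$.
\begin{enumerate}
\item[\textnormal{(1)}] If $g$ has an eigenspace of codimension $s$ in $V$, then $\pi(g) \le 64p^{1/4-s(m-s)/2}$.
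\item[\textnormal{(2)}] If no eigenspace of $g$ in $V$ has dimension greater than $2m/3$, then $\pi(g) \le 64p^{1/4-m^2/9}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of $k$-dimensional subspaces of $\FF_q^n$ lies between $q^{k(n-k)}$ and $3.5q^{k(n-k)}$. So $\FF_q^n$ has at most $8q^{n^2/4}$ subspaces, and $V$ has at least $p^{(m^2-1)/4}$ subspaces of dimension $\lfloor m/2\rfloor$. Each invariant subspace is the sum of its intersections with the homogeneous components of $g$. Hence, if some sum of homogeneous components has dimension $a$, then $\pi(g) \le 64p^{1/4-a(m-a)/2}$. This proves (1).

It also proves (2) when all components have dimension at most $2m/3$, since we can then arrange that $m/3 \le a \le 2m/3$. Otherwise, there is a component of dimension $n>2m/3$ on which $g$ generates a proper extension field of $\FF_p$. Then $g$ has at most $64p^{n^2/8+(m-n)^2/4} \le 64p^{m^2/8}$ invariant subspaces, and (2) follows again.
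\end{proof}

\begin{lemma}\label{support}
Let $V=\FF_p^m$ and $K \le GL(V)$ be a $p'$-group. Then at most $2^sp^{m/4+8s(s+1)}$ elements $g \in K$ satisfy $\dim[V,g] \le s$.
\end{lemma}

\begin{proof}
Lift $V$ to a unitary representation $\widetilde V=\mathbb{C}^m$ of $K$. Each $L \le K$ acts faithfully on $[V,L]$, and $\dim[V,L]=\dim[\widetilde V,L]$. For a subspace $U$ of $\widetilde V$ of dimension $u$, let $K(U,j)$ be the set of all $g \in K$ with $\dim(U+[\widetilde V,g]) \le u+j$. We show by induction on $j$ that
\[
|K(U,j)| \le 2^jp^{m/4+2u+8j(j+1)}.
\]
The lemma is the case $U=0$. The set $K(U,0)$ is a subgroup, of order at most $p^{2u}$ by Lemma \ref{PP}.

Let $j \ge 1$, and assume that $a=|K(U,j)|$ exceeds the stated bound. By induction, $|K(U',j-1)|<a/2$ whenever $\dim U' \le u+8j$. So there are more than $(a/2)^8$ sequences $g_1,\dots,g_8$ in $K(U,j)$ for which $U^*=U+\sum_i[\widetilde V,g_i]$ has dimension $u+8j$. For such a sequence, the spaces $[\widetilde V,g_i]$ are independent modulo $U$.

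We claim that $U^*=U+[\widetilde V,g]$, where $g=g_1\cdots g_8$. Let $v$ be orthogonal to $U+[\widetilde V,g]$, and put $v_i=g_{i+1}\cdots g_8v$. Then $0=gv-v=\sum_i(g_i-1)v_i$, and so $(g_i-1)v_i \in U$ for all $i$. If $v_i=v$, then $g_iv-v$ is orthogonal to $v$, which forces $g_iv=v$ as $g_i$ is unitary. Starting from $v_8=v$, we see that all $g_i$ fix $v$. Thus $v$ is orthogonal to $U^*$, proving the claim.

So the product $g$ determines $U^*$, and all $g_i$ lie in $K(U^*,0)$. Therefore $(a/2)^8<|K|p^{16(u+8j)}$. This gives $a<2p^{m/4+2u+16j}$, a contradiction.
\end{proof}

\begin{lemma}\label{odd_p}
There is a constant $c$ with the following property. Let $p$ be odd, $V=\FF_p^m$ and $K \le GL(V)$ be a $p'$-group. If $m \ge 100$, or if $m \ge 5$ and $p>c$, then $K_W$ consists of scalars for some subspace $W$ of $V$.
\end{lemma}

\begin{proof}
We may assume that $K$ contains the group $Z$ of all scalars. Let first $m \ge 100$. An element with an eigenspace of codimension $s \le 4$ is a scalar multiple of an element counted in Lemma \ref{support}. So, by Lemmas \ref{PP} and \ref{count}, the proportion of $\lfloor m/2\rfloor$-dimensional subspaces $W$ with $K_W \ne Z$ is at most
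\[
64\sum_{s=1}^4 2^sp^{(m+1)/4+8s(s+1)-s(m-s)/2}+64p^{2m+1/4-5(m-5)/2}.
\]
This is largest for $p=3$ and $m=100$, where it is less than $0.7$.

Now fix $m \ge 5$. We show that the proportion of planes $W$ with $K_W \ne Z$ is $O(1/p)$, where implied constants depend only on $m$. This will complete the proof.

Let $g \in K \setminus Z$, let $m_1 \ge m_2$ be the two largest multiplicities of eigenvalues of $g$ over $\overline{\FF}_p$, and put $\nu(g)=m-m_1 \ge 1$. A $g$-invariant plane lies in an eigenspace, or is spanned by eigenvectors for two different eigenvalues, or is irreducible. So there are $O(p^{2m_1-4}+p^{m_1+m_2-2})$ of them, among at least $p^{2m-4}$ planes. Since $m-m_2 \ge 3$, their proportion is $O(p^{-\nu(g)-1})$.

As $K$ embeds in $GL_m(\mathbb{C})$, Jordan's theorem gives an abelian normal subgroup $A \ge Z$ of index $O(1)$. Its linear span $R$ is a commutative semisimple algebra of dimension at most $m$, and so $R$ has $O(1)$ subalgebras. The planes fixed by $a \in A$ depend only on the subalgebra $\FF_p[a]$. Hence the planes with $A_W \ne Z$ have proportion $O(p^{-2})$.

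If $A_W=Z \ne K_W$, then $K_W/Z$ contains a subgroup $\langle gZ\rangle \not\le A/Z$ of prime order $\ell=O(1)$. The subgroups of $K/Z$ of this kind form $O(1)$ classes under conjugation by $A$. Indeed, there are $O(1)$ choices for $A\langle g\rangle$, and $|H^1(\langle gZ\rangle,A/Z)| \le \ell^m$ since $A$ is generated by $m$ elements. Suppose that $g$ has $k$ cycles of length $\ell$ on the weight spaces of $A$ in $V \otimes \overline{\FF}_p$. Then $\dim R-\dim C_R(g)=k(\ell-1) \le \nu(g)$, so
\[
|A:C_A(g)| \le |R^\times:C_R(g)^\times|=O(p^{\nu(g)}).
\]
Thus each class contributes a proportion $O(1/p)$ of the planes.
\end{proof}

\begin{lemma}\label{primitive}
Let $V=\FF_2^m$ with $m \ge 4$, and let $K \le GL(V)$ be irreducible and primitive of odd order. Then $K_W=1$ for some subspace $W$ of codimension at least $2$.
\end{lemma}

\begin{proof}
By the Feit--Thompson theorem, $K$ is solvable. Let $F$ be its Fitting subgroup. We use the structure of solvable primitive linear groups \cite[\S\S 1, 2]{MW}. If $F$ is abelian, then $K \le \Gamma L_1(2^m)$. Otherwise $F$ has class $2$, its center is cyclic and acts fixed-point-freely on $V$, and $K$ has an extraspecial normal subgroup $E$, say of order $r^{1+2k}$, such that $E/Z(E)$ is a chief factor of $K$.

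Suppose that $K \le \Gamma L_1(2^m)$. Let $W=\langle 1,\theta\rangle$, where $\theta$ is one of the at least $2^{m-1}$ elements of degree $m$ over $\FF_2$. Then $K_W$ is faithful on $W$. If $K_W \ne 1$, it contains a map $v \mapsto av^\sigma$ of order $3$ sending $1$ to $\theta$ and $\theta$ to $1+\theta$. Then $\theta\theta^\sigma=1+\theta$, and $\sigma$ has order $3$ because $\theta \notin \FF_4$. With $q=2^{m/3}$, it follows that $\theta^{q+1}$ equals $1+\theta$ or $1+\theta^q$. This excludes at most $2(q+1)<2^{m-1}$ values of $\theta$.

Suppose now that $F$ is nonabelian. If $y \in F \setminus Z(F)$ has prime order $\ell$, then $y$ is conjugate to $y\zeta$ for some $\zeta \in Z(F)$ of order $\ell$, and so $\dim C_V(y)=m/\ell$. Thus $\dim C_V(y) \le m/3$ for all $1 \ne y \in F$. If $g \in K \setminus F$, then $[g,y] \ne 1$ for some $y \in F$, and $[g,y]$ centralizes $C_V(g) \cap C_V(g^y)$. So $\dim C_V(g) \le 2m/3$ for all $1 \ne g \in K$. By Lemma \ref{count} (2), it suffices to show that $64|K|<2^{m^2/9-1/4}$. For $m \ge 21$, this follows from Lemma \ref{PP}.

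Let $m \le 20$. The number $m$ is a multiple of $r^ko$, where $o$ is the order of $2$ modulo $r$. Also $r^k \ne 3$, since $GL_2(3)$ has no irreducible subgroup of odd order. Hence $(r^k,m)$ is $(9,18)$ or $(5,20)$, and $E$ is irreducible. So $|C_K(E)| \le 2^o-1$, while $K/EC_K(E)$ embeds in $GSp_{2k}(r)$. Thus $|K| \le 3\cdot 81\cdot 405$ or $|K| \le 15\cdot 25\cdot 15$, respectively. In both cases $|K|<2^{17}$, which is enough.
\end{proof}

\begin{lemma}\label{two}
Let $V=\FF_2^m$ and $K \le GL(V)$ have odd order. Then $K_W=1$ for some subspace $W$, unless $m=3$ and $K \cong C_7 \rtimes C_3$.
\end{lemma}

\begin{proof}
Assume that $K \ne 1$. Every irreducible module is induced from a primitive one. So $V=C_V(K) \oplus B_1 \oplus\dots\oplus B_n$, where $K$ permutes the $B_i$ and $K_{B_i}$ induces an irreducible primitive group $K_i$ on $B_i$. We have $\dim B_i \ge 2$, since a permutation module has a nonzero fixed vector. If $\dim B_i \ge 4$, choose $W_i \le B_i$ as in Lemma \ref{primitive}, applied to $K_i$. Otherwise let $W_i$ be any subspace of codimension $2$ in $B_i$. Choose $a_i,b_i \in B_i$ independent modulo $W_i$. An element of $K_i$ stabilizing $W_i$ and one of $W_i+\langle a_i\rangle$, $W_i+\langle b_i\rangle$ is trivial; when $\dim B_i \le 3$, this is because it has odd order and stabilizes a complete flag.

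Let $n \ge 2$, and put $W=\sum_i W_i+\langle a_i+b_{i+1} : 1 \le i<n\rangle$. Then $W \cap B_i=W_i$, and $W \cap (B_i+B_j) \ne W_i+W_j$ exactly when $|i-j|=1$. So $K_W$ permutes the $B_i$ by automorphisms of a path, and having odd order, it fixes each $B_i$. It then stabilizes the projections of $W \cap (B_i+B_{i+1})$ to $B_i$ and $B_{i+1}$, which are $W_i+\langle a_i\rangle$ and $W_{i+1}+\langle b_{i+1}\rangle$. Hence $K_W=1$.

Let $n=1$. If there is some $0 \ne v \in C_V(K)$, take $W=W_1+\langle a_1+v\rangle$. If $V=B_1$ and $m \ge 4$, take $W=W_1$. In the remaining cases, $K$ is $C_3$, $C_7$ or $C_7 \rtimes C_3$, and the first two groups are regular on lines.
\end{proof}

\section{Proofs of the main results}

Theorem \ref{A} rests on the following proposition.

\begin{proposition}\label{linear}
Let $V$ be an $\FF_p$-space and $M \le X \le GL(V)$. Suppose that
\begin{enumerate}
\item[\textnormal{(a)}] $O^{p'}(N_X(R)) \le M$ for each nontrivial $p$-subgroup $R$ of $M$, and
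\item[\textnormal{(b)}] for each subspace $W$ of $V$, if $p$ divides $|X_W|$, then $p$ divides $|M_W|$.
\end{enumerate}
Then $O^{p'}(X) \le M$.
\end{proposition}

\begin{proof}
Assume that some Sylow $p$-subgroup $T$ of $X$ is not contained in $M$. We call a nontrivial $p$-subgroup of $X$ \textit{inner} if it lies in $M$ and \textit{outer} if it meets $M$ trivially, and we use the same words for generators of cyclic $p$-subgroups. A subgroup of $X$ is \textit{mixed} if it contains both an inner and an outer subgroup.

\medskip
(1) \textit{Each nontrivial $p$-subgroup is inner or outer. If $Y$ is mixed, then $O_p(Y)=1$. If $X_W$ contains an outer subgroup, then $O^{p'}(X_W)$ is mixed.}

If $R$ is a $p$-subgroup with $R \cap M \ne 1$, then $N_R(R \cap M) \le M$ by (a), and so $R \le M$. If $Y$ is mixed, then $O_p(Y)$ therefore lies both in an inner and in an outer Sylow $p$-subgroup of $Y$. The last assertion follows from (b).

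\medskip
(2) \textit{No outer element $t$ satisfies $(t-1)^2=0$. In particular, $p$ is odd.}

Otherwise, with $W=C_V(t)$, the element $t$ centralizes $W$ and $V/W$. So $t \in O_p(X_W)$, contrary to (1).

\medskip
Choose a $T$-invariant subspace $C$ maximal subject to $C_T(C) \ne 1$, and let $t \in C_T(C) \cap Z(T)$ have order $p$. Then $t$ is outer and $C=C_V(t)$.

\medskip
(3) \textit{We have $T=\langle t\rangle$. If $U$ is a $T$-invariant subspace containing $C$ as a hyperplane, then $X_U$ is faithful on $U$ and $Y=O^{p'}(X_U) \cong SL_2(p)$. Moreover, $U=U^- \oplus U^+$, where $U^-$ is a natural $Y$-module and $U^+=C_U(Y)$.}

Such a subspace $U$ exists, and $C_T(U)=1$ by the choice of $C$. So $C_X(U)$ is a $p'$-group, and it is trivial by Lemma \ref{faithful}. We regard $X_U$ as a subgroup of $GL(U)$. Then $t$ is a transvection. Note that two transvections generate a $p$-group if the center of one lies in the axis of the other.

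By (1), $X_U$ has an inner Sylow $p$-subgroup, so $t$ has an inner conjugate $t'$ in $X_U$. Put $Y=\langle t,t'\rangle$. As $Y$ is not a $p$-group, $U=U^- \oplus U^+$, where $U^-$ is spanned by the two centers and $U^+$ is the intersection of the two axes. Also $Y=SL(U^-)$. The Sylow $p$-subgroups $Y(\ell)$ of $Y$ are indexed by their centers, the lines $\ell$ of $U^-$. Any two of them generate $Y$, so exactly one is inner.

We show that $Y$ contains every transvection $s \in X_U$. Write $s(v)=v+\psi(v)a$ with $\psi(a)=0$, and $a=a^-+a^+$ with $a^\pm \in U^\pm$. Assume that $\psi(a^-) \ne 0$. Then $\ell_1=U^- \cap \ker\psi$ and $\ell_2=\langle a^-\rangle$ are distinct lines, and both $\langle s,Y(\ell_1)\rangle$ and $\langle s,Y(\ell_2)\rangle$ are $p$-groups. After conjugating $s$ by an element of $Y$, we may assume that $Y(\ell_1)$ is inner. Then $s$ is both inner and outer, which is absurd. So $\psi(a^-)=0=\psi(a^+)$. Now $\langle Y,s\rangle$ centralizes $\langle a^+\rangle$ and $U/(U^-+\langle a^+\rangle)$, and it induces $SL_2(p)$ on $(U^-+\langle a^+\rangle)/\langle a^+\rangle$. The kernel of the last action is a normal $p$-subgroup, hence trivial by (1). Thus $s \in Y$.

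It follows that $Y \trianglelefteq X_U$. So $T$ acts on $U^-$, and $C_T(U^-)$ centralizes $Y$. Since $C_T(U^-)Y$ is mixed, $C_T(U^-)=1$. Therefore $|T|=p$ and $Y=O^{p'}(X_U)$.

\medskip
By (2), there is a nonzero $u \in C \cap (t-1)^2V$. Write $u=(t-1)v$, and from now on let $U=C+\langle v\rangle$. Let $Y$ and $U^\pm$ be as in (3), let $z$ be the central involution of $Y$, and put $A=[V,z]$.

\medskip
(4) \textit{We have $p \ge 5$, and $t$ has a single Jordan block on $A$, of size $p-1$.}

Since $C=\langle u\rangle \oplus U^+$, we have $C_A(t)=\langle u\rangle$. So there is a single block, and $3 \le \dim A \le p$ by the choice of $u$. The $Y$-module $A$ has the proper submodule $U^-$, and so $\dim A \ge p-1$ by Lemma \ref{SL2}. Finally, $\dim A$ is even because $\det z=1$.

\medskip
Let $A_j$ be the $t$-invariant subspace of $A$ of dimension $j$. Let $j \in \{2,3\}$ if $p=5$ and $j \in \{2,3,4\}$ if $p \ge 7$, so that always $j \le p-2$. Put $U_j=A_j \oplus U^+$ and $Y_j=O^{p'}(X_{U_j})$. Thus $U_2=U$ and $Y_2=Y$.

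\medskip
(5) \textit{The group $Y_j$ stabilizes $A$ and $A_j$ and centralizes $U^+$. It is a quotient of $SL_2(p)$, and it is irreducible on $A_j$ and on $A/A_j$.}

By Lemma \ref{faithful}, $X_{U_j}$ is faithful on $U_j$, and it contains $z$. Extend scalars to $\overline{\FF}_p$ for the moment, and write the $X_{U_j}$-module $U_j$ as $I \oplus I'$, where $I$ is indecomposable and $t$ is nontrivial on $I$. As $t$ has no block of size $p$ on $I$, the Green correspondence \cite[\S 10]{Alperin} shows that $I$ remains indecomposable for the normalizer of $T$. An indecomposable module for a group with a normal cyclic Sylow $p$-subgroup is uniserial, with composition factors of equal dimension \cite[\S\S 5, 6]{Alperin}. So all Jordan blocks of $t$ on $I$ have the same size. But $t$ has only one nontrivial block on $U_j$. Hence $I$ is a single block of size $j$ containing $u$, and $z=-1$ on $I$. It follows that $I=A_j$ and $I'=U^+$. So $z$ is central in $X_{U_j}$, and $X_{U_j}$ stabilizes $A$, $A_j$ and $U^+$. Being generated by conjugates of $t$, the group $Y_j$ centralizes $U^+$, and so it is faithful on $A_j$.

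The minimal polynomial of $t$ on $A_j$ has degree less than $p-1$. By the Hall--Higman theorem \cite[Theorem B]{HH}, $t$ centralizes $O_{p'}(Y_j)$, which is therefore central in $Y_j$. Every proper normal subgroup of $Y_j$ is a $p'$-group, and $O_p(Y_j)=1$ by (1). So $Y_j$ is quasisimple.

We claim that $Y_j/Z(Y_j) \cong PSL_2(p)$. This holds by (3) if $j=2$, and otherwise by Lemma \ref{feit} unless $(p,j)$ is $(7,4)$ or $(5,3)$. In the first case, $Y_4$ induces $SL_2(7)$ on the plane $A/A_4$. In the second case, $Y_3 \le SL_3(5)$ has trivial center, and its order divides $2^5\cdot 3\cdot 5\cdot 31$. If $31$ divided $|Y_3|$, the number of Sylow $31$-subgroups would be $1$ or $32$. It would also be a multiple of $5$, since a Sylow $31$-normalizer in $SL_3(5)$ has order $93$. So $Y_3$ is simple of order dividing $480$, and $Y_3 \cong PSL_2(5)$.

Thus $Y_j$ is a quotient of $SL_2(p)$. The irreducibility follows from Lemma \ref{SL2}.

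\medskip
(6) $p=5$.

Assume that $p \ge 7$. The group $N=N_X(T) \cap C_X(z)$ stabilizes $A$ and each $U_j$, and so it normalizes each $Y_j$. Write $N=T \rtimes D$. By Maschke's theorem, $A \setminus A_{p-2}$ contains a common eigenvector of $D$. Identify $A$ with the polynomials in $x$ of degree at most $p-2$, in such a way that this vector is $x^{p-2}$ and $\partial=\log t$ is $d/dx$. Then $t(x^i)=(x+1)^i$, and $A_j$ consists of the polynomials of degree less than $j$. As $D$ conjugates $\partial$ to scalar multiples of $\partial$, every $x^i$ is an eigenvector of $D$.

We have $N_{Y_j}(T)=T(D \cap Y_j)$. So there is an epimorphism $SL_2(p) \to Y_j$ sending $t_0$ to $t$ and $h$ into $D$. Let $w_j$ be the image of $w$. Let $\theta \colon L(j-1) \to A_j$ be the module isomorphism with $\theta(1)=1$. It commutes with $\partial$, so $\theta(x^{j-1})$ is monic of degree $j-1$. It is also an eigenvector of $h$. The eigenvalues $\lambda^{j-1-2i}$ of $h$ on $1,x,\dots,x^{j-1}$ are distinct, except that $1$ and $x^3$ have the same eigenvalue when $(p,j)=(7,4)$. So $\theta(x^i)=x^i$ for all $i<j$, except that possibly $\theta(x^3)=x^3+e$ with a constant $e$. By Notation \ref{Ln},
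\begin{align*}
w_2&\colon\ 1 \mapsto x,\quad x \mapsto -1,\\
w_3&\colon\ 1 \mapsto x^2,\quad x \mapsto -x,\quad x^2 \mapsto 1,\\
w_4&\colon\ 1 \mapsto x^3+e,\quad x \mapsto -x^2,\quad x^2 \mapsto x.
\end{align*}
Hence $w_3w_4w_3$ sends $1$ to $-x$ and $x$ to $1$. So it agrees with $zw_2$ on $U=A_2 \oplus U^+$, and (3) gives
\[
w_3w_4w_3=zw_2.
\]
Applying both sides to $x^2$, we obtain $w_3(x^3+e)=-w_2(x^2)$. If $\gamma_j$ denotes the coefficient of $x^{p-2}$ in $w_j(x^j)$, it follows that $\gamma_3=-\gamma_2$.

We now compute $\gamma_j$. By (5), $A/A_j \cong L(n)$ with $n=p-2-j$. A $t_0$-fixed vector $f \in L(n)$ satisfies $\partial^nw(f)=n!\,f$. Taking $f=x^j+A_j$, we get $\gamma_j\,(p-2)!/j!=n!$, that is,
\[
\gamma_j=\binom{p-2}{j}^{-1}=\frac{(-1)^j}{j+1}.
\]
Thus $-1/4=-1/3$ in $\FF_p$, which is false.

\medskip
(7) \textit{The case $p=5$ is impossible.}

Let $G=\langle Y_2,Y_3\rangle$. This is a perfect group, and it is faithful on $A$ by (5) and Lemma \ref{faithful}. So $G \le SL_4(5)$, and $|G|$ divides $2^9\cdot 3^2\cdot 5\cdot 13\cdot 31$. By (4), $C_G(T)=T \times Z$, where $Z$ is the group of scalars in $G$. This has the following consequence.
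\begin{equation}
\text{No Sylow $5$-subgroup of $G$ normalizes a $5'$-subgroup $L$ with $|L|_3=3$.}\tag{$*$}
\end{equation}
Indeed, by coprime action it would normalize, and hence centralize, a subgroup of order $3$.

Let $H$ be a maximal subgroup of $G$ containing $M \cap G$. Then $Z \le H$, as $G$ is perfect. Let $\Delta$ be the set of Sylow $5$-subgroups of $G$, and $\Delta_H$ the set of those in $H$. Fix $j \in \{2,3\}$. Since $N_G(T)$ normalizes $Y_j$, each member of $\Delta$ lies in exactly one $G$-conjugate of $Y_j$. This partitions $\Delta$ into parts of size $6$. By (1), each part meets $\Delta_H$, and so $H$ is transitive on the parts. Any two members of a part generate the corresponding conjugate of $Y_j$, and $\Delta_H \ne \Delta$. So each part meets $\Delta_H$ exactly once. Thus $|\Delta|=6|\Delta_H|$, and for $T' \in \Delta_H$ we get
\[
|G:H|=6k,\qquad k=|N_G(T'):N_H(T')| \in \{1,2,4\}.
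\]
Elements of order $3$ in $Y_3$ fix a nonzero vector of $A$, while those in $Y_2$ do not. So $|G|_3=9$ and $|H|_3=3$.

If $k=4$, then $N_H(T')=T' \times Z$. By Burnside's theorem, $H$ has a normal $5$-complement, contrary to $(*)$.

If $k=2$, then $G$ is primitive on the $12$ cosets of $H$, and $T'$ has orbits of lengths $1,1,5,5$. As $H$ fixes only one point and $11$ does not divide $|G|$, the subdegrees are $1,5,6$. The orbital graph of valency $5$ is then connected and strongly regular, so $5(4-a)=6b$ for some integers $a \ge 0$ and $b \ge 1$. This is impossible.

If $k=1$, then $Y_j \cap H$ has a normal Sylow $5$-subgroup, so $Y_2$ and $Y_3$ both induce transitive subgroups $PSL_2(5)$ of $\mathrm{Sym}(6)$ on the cosets of $H$. There are six such subgroups, and each of the $36$ Sylow $5$-subgroups of $\mathrm{Sym}(6)$ lies in exactly one of them. Since $T \le Y_2 \cap Y_3$, the image of $G$ is $PSL_2(5)$. The kernel contradicts $(*)$, and the proposition is proved.
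\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $\E$ has index prime to $p$, then by Lemma \ref{frattini} each $\F$-conjugate of a subgroup $Q$ is the image of an $\E$-conjugate of $Q$ under an automorphism of $S$. So fully $\E$-normalized subgroups are fully $\F$-normalized.

Conversely, suppose that the latter condition holds. Assume that $O^{p'}(\Aut_\F(P)) \not\le \Aut_\E(P)$ for some $P \le S$, and choose such a $P$ of maximal order. After passing to an $\E$-conjugate, $P$ is fully $\E$-normalized and hence fully $\F$-normalized. Put $X=\Out_\F(P)$, $M=\Out_\E(P)$ and $V=P/\Phi(P)$. Then $\Out_S(P)$ is a Sylow $p$-subgroup of $X$ and of $M$.

\medskip
(1) \textit{If $PC_S(P) \le R \le N_S(P)$ and $R \ne P$, then $O^{p'}(N_{\Aut_\F(P)}(\Aut_R(P))) \le \Aut_\E(P)$.}

By the extension axiom, each element of $N_{\Aut_\F(P)}(\Aut_R(P))$ extends to an $\F$-morphism defined on $R$. The image of $R$ induces $\Aut_R(P)$ on $P$, so it lies in $RC_S(P)=R$. Hence the restriction map $N_{\Aut_\F(R)}(P) \to N_{\Aut_\F(P)}(\Aut_R(P))$ is onto. Each $p$-element of the second group lifts to a $p$-element of the first, and this lies in $\Aut_\E(R)$ by the choice of $P$.

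\medskip
(2) \textit{The subgroup $P$ is $\F$-centric, $X$ is faithful on $V$, and condition \textnormal{(a)} of Proposition \ref{linear} holds.}

If $C_S(P) \not\le P$, then (1) with $R=PC_S(P)$ contradicts the choice of $P$. As $P$ is fully $\F$-centralized, it is therefore $\F$-centric. Now (1) gives (a) for the nontrivial subgroups of $\Out_S(P)$, and Sylow's theorem in $M$ gives it in general. Since $O^{p'}(X) \not\le M$, condition (a) implies that $O_p(X)=1$. The kernel of $X$ on $V$ is a $p$-group, so it is trivial.

\medskip
(3) \textit{Condition \textnormal{(b)} of Proposition \ref{linear} holds.}

Let $W=Q/\Phi(P)$ be a subspace such that $M_W$ is a $p'$-group. By \cite[Part I, Lemma 2.6 (c)]{AKO}, there is some $\varphi \in \Hom_\E(N_S(Q),S)$ such that $Q_1=\varphi(Q)$ is fully $\E$-normalized. As $Q \trianglelefteq P$, we can put $P_1=\varphi(P) \le N_S(Q_1)$. Let $g \in N_S(Q_1) \cap N_S(P_1)$. Then $\varphi^{-1}c_g\varphi$ is a $p$-element of $\Aut_\E(P)$ which stabilizes $Q$, so it lies in $\Inn(P)$. Hence $g \in P_1C_S(P_1)=P_1$. This shows that $P_1$ is self-normalizing in the $p$-group $N_S(Q_1)$, so $N_S(Q_1)=P_1$.

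By hypothesis, $Q_1$ is fully $\F$-normalized. For each $\alpha \in \Aut_\F(P)$, it follows that $|N_S(\alpha(Q))| \le |P|$, so $N_S(\alpha(Q))=P$. Thus every $X$-conjugate of $X_W$ meets $\Out_S(P)$ trivially, and $X_W$ is a $p'$-group.

\medskip
Proposition \ref{linear} now gives $O^{p'}(X) \le M$, contrary to the choice of $P$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{B} and \ref{C}]
The systems $\E$ and $\F$ have the same conjugacy classes of subgroups. By Theorem \ref{A} and Lemma \ref{frattini}, $\E$ has index prime to $p$ in $\F$, and $\F=\langle\E,\Aut_\F(S)\rangle$. The $p'$-groups $H=\Out_\E(S) \le K=\Out_\F(S)$ act faithfully on $V=S/\Phi(S)$.

Let $W=Q/\Phi(S)$ be a subspace of $V$ and $\beta \in \Aut_\F(S)$. The subgroups $Q$ and $\beta(Q)$ are $\E$-conjugate and normal in $S$. By \cite[Part I, Lemma 2.6 (c)]{AKO}, they are conjugate under $\Aut_\E(S)$. Therefore
\[
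K=HK_W \quad\text{for each subspace $W$ of $V$.}
\]

Let $p=2$ and $\E \ne \F$. Then $H \ne K$, so no $K_W$ is trivial. By Lemma \ref{two}, $|V|=8$ and $K \cong C_7 \rtimes C_3$. The proper subgroup $H$ is transitive on the seven lines of $V$, and so $H \cong C_7$. This proves Theorem \ref{B}.

Under the hypotheses of Theorem \ref{C}, with $c$ as in Lemma \ref{odd_p}, some $K_W$ consists of scalars. Lift a generator of $K_W$ to an element $\alpha \in \Aut_\F(S)$ of the same order. Then $\Aut_\F(S)=\Aut_\E(S)\langle\alpha\rangle$, and so $\F=\langle\E,\alpha\rangle$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{groups}]
Put $\E=\F_S(H)$ and $\F=\F_S(G)$. A subgroup $Q \le S$ is fully $\E$-normalized if and only if $N_S(Q)$ is a Sylow $p$-subgroup of $N_H(Q)$, and likewise for $\F$ and $G$. So the condition on indices in (1) says that every fully $\E$-normalized subgroup is fully $\F$-normalized. Since $\Aut_\E(S)=\Aut_\F(S)$ in (1), that part follows from Theorem \ref{A} and Lemma \ref{frattini}. Part (2) follows from Theorem \ref{B}, because $\Out_\F(S) \cong N_G(S)/SC_G(S)$.
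\end{proof}

\begin{thebibliography}{99}

\bibitem{Alperin} J. L. Alperin, \textit{Local Representation Theory}, Cambridge University Press, 1986.

\bibitem{AKO} M. Aschbacher, R. Kessar, B. Oliver, \textit{Fusion Systems in Algebra and Topology}, Cambridge University Press, 2011.

\bibitem{AK} F. Aseeri, J. Kaspczyk, Criteria for supersolvability of saturated fusion systems, arXiv:2305.09008.

\bibitem{BGH} D. J. Benson, J. Grodal, E. Henke, Group cohomology and control of $p$-fusion, \textit{Invent. Math.} 197 (2014), 491--507.

\bibitem{BCGLO} C. Broto, N. Castellana, J. Grodal, R. Levi, B. Oliver, Extensions of $p$-local finite groups, \textit{Trans. Amer. Math. Soc.} 359 (2007), 3791--3858.

\bibitem{CNS} P. J. Cameron, P. M. Neumann, J. Saxl, On groups with no regular orbits on the set of subsets, \textit{Arch. Math.} 43 (1984), 295--296.

\bibitem{Dolfi} S. Dolfi, Large orbits in coprime actions of solvable groups, \textit{Trans. Amer. Math. Soc.} 360 (2008), 135--152.

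\bibitem{Feit} W. Feit, Groups with a cyclic Sylow subgroup, \textit{Nagoya Math. J.} 27 (1966), 571--584.

\bibitem{Gluck} D. Gluck, Trivial set-stabilizers in finite permutation groups, \textit{Canad. J. Math.} 35 (1983), 59--67.

\bibitem{HH} P. Hall, G. Higman, On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem, \textit{Proc. London Math. Soc.} (3) 6 (1956), 1--42.

\bibitem{HL} E. Henke, J. Liao, Control of fusion by abelian subgroups of the hyperfocal subgroup, arXiv:1611.04403.

\bibitem{MW} O. Manz, T. R. Wolf, \textit{Representations of Solvable Groups}, Cambridge University Press, 1993.

\bibitem{Mislin} G. Mislin, On group homomorphisms inducing mod-$p$ cohomology isomorphisms, \textit{Comment. Math. Helv.} 65 (1990), 454--461.

\bibitem{PP} P. P. P\'alfy, L. Pyber, Small groups of automorphisms, \textit{Bull. London Math. Soc.} 30 (1998), 386--390.

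\bibitem{RS} K. Ragnarsson, R. Stancu, Saturated fusion systems as idempotents in the double Burnside ring, \textit{Geom. Topol.} 17 (2013), 839--904.

\bibitem{Reeh} S. P. Reeh, The abelian monoid of fusion-stable finite sets is free, \textit{Algebra Number Theory} 9 (2015), 2303--2324.

\end{thebibliography}

\end{document}
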